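\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\BrPic}{\mathsf{BrPic}}
\newcommand{\Aut}{\mathsf{Aut}^{br}}
\newcommand{\Vect}{\mathsf{Vec}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quantization of metric groups]{Quantization of metric groups and a conjecture of Etingof and Galindo}
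\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Etingof--Nikshych--Ostrik obstruction $O_4$ vanishes for the canonical action of the orthogonal group on the pointed modular category of any metric group of odd order. This was predicted by Etingof and Galindo, who settled the case of vector spaces over a prime field. The vanishing also holds in even order, for all symmetry groups preserving a bicharacter that defines the braiding. In odd order we moreover single out one extension graded by the special orthogonal group, compatibly with orthogonal sums. The associators come from a strong Stone--von Neumann property in the sense of Gurevich and Hadani.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a classical system usually acts on its quantization only up to scalars. For a finite symplectic space the scalars form a $2$-cocycle, and removing it produces the Weil representation. For a finite abelian group with a quadratic form, the quantum object is a modular tensor category and the scalars form a $4$-cocycle \cite{ENO}. In algebra, its class is the obstruction to building a graded fusion category out of the symmetry. In physics, it is the anomaly that may prevent one from gauging a symmetry of abelian anyons \cite{BBCW, CGPW}.

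\subsection{Main results}

\subsubsection{Vanishing of the anomaly}

Write $\e(x)=\exp(2\pi i x)$. Let $A$ be a finite abelian group and $b:A\times A\to\Q/\Z$ a biadditive form. We always assume that
\[
\langle a,a'\rangle=b(a,a')+b(a',a)
\]
is non-degenerate, so that $q(a)=b(a,a)$ makes $A$ a \textit{metric group}. Let $\cC=\cC(A,b)$ be the category of finite dimensional $A$-graded complex vector spaces, with the usual associator and the braiding
\[
x\otimes y\mapsto \e(b(|x|,|y|))\,y\otimes x .
\]
The group $O(A,b)\subset O(A,q)$ of automorphisms preserving $b$ acts on $\cC$ by changing the grading. We call this the \textit{canonical action}.

\begin{theorem}[Vanishing of the anomaly]\label{main_thm}
The obstruction $O_4\in H^4(O(A,b),\C^\times)$ of the canonical action is zero. Equivalently, this action is induced by a braided $O(A,b)$-crossed extension of $\cC$.
\end{theorem}

A metric group $(A,q)$ of odd order comes from a unique symmetric form $b$, and then $O(A,b)=O(A,q)$. So in odd order the theorem covers every metric group and its full orthogonal group. In even order it covers, for example, the unitary groups over Galois rings of characteristic $2^k$. We make no claim about subgroups of $O(A,q)$ that preserve no form $b$.

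\begin{remark}
The previous obstruction, $O_3$, was known to vanish on $O(A,b)$ \cite{CGPW}. Etingof and Galindo proved that $O_4=0$ for vector spaces over $\F_p$, $p$ odd \cite[Theorems 6.1, 6.2]{EG}. They deduce this from the computation of the stable cohomology of orthogonal groups over finite fields \cite{FP}, and state the expectation that the result has a direct proof and holds for all abelian groups of odd order. Theorem \ref{main_thm} confirms both points. In particular, the anomaly of the orthogonal group studied by Van Dyke \cite{VD}, who stressed the analogy with the Weil representation, is always trivial in odd order. Another known vanishing theorem concerns permutation actions \cite{GJ}.
\end{remark}

\subsubsection{The canonical extension}

The extension in Theorem \ref{main_thm} is determined only up to a twist by $H^3(O(A,b),\C^\times)$, and the same ambiguity is present in \cite{EG}. Our construction resolves it on the special orthogonal group. Let $|A|$ be odd, and let $SO(A)\subset O(A,q)$ consist of the elements of determinant one on each of the $\F_p$-vector spaces
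\[
V_{p,k}(A)=A[p^k]/(A[p^{k-1}]+pA[p^{k+1}]),\qquad k\ge 1 .
\]

\begin{theorem}[Canonical extension]\label{canonical_thm}
To every metric group $A$ of odd order one can attach a braided $SO(A)$-crossed extension $\cD(A)$ of $\cC$, well defined up to equivalence and inducing the canonical action, so that:
\begin{enumerate}
\item an isometry $A\simeq A'$ carries $\cD(A)$ to $\cD(A')$;
\item the restriction of $\cD(A\oplus A')$ to $SO(A)\times SO(A')$ is $\cD(A)\boxtimes\cD(A')$.
\end{enumerate}
\end{theorem}

\subsubsection{The homotopy type of the Picard space}

Extensions of $\cC$ are classified by maps to a space $B\Pic(\cC)$, whose homotopy groups were found in \cite{ENO}. We obtain its homotopy type. Let $\iota$ be the tautological class, of degree two and with local coefficients $A$, on the homotopy quotient $K(A,2)/\!/O(A,q)$.

\begin{corollary}\label{homotopy_cor}
Let $|A|$ be odd and $b$ symmetric.
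\begin{enumerate}
\item The space $B\Pic(\cC)$ is the homotopy fiber of
\[
\e(b(\iota\cup\iota)):K(A,2)/\!/O(A,q)\longrightarrow K(\C^\times,4).
\]
Thus the action of a finite group $G$ given by $G\to O(A,q)$ and $t\in H^2(G,A)$ can be gauged if and only if $\e(b(t\cup t))\in H^4(G,\C^\times)$ is trivial.
\item Let $\mathcal{A}$ be a fusion category with center $\cC$, for instance $\Vect_N$ with $N$ abelian of odd order and $A=N\oplus N^*$. Then the same description holds for $B\BrPic(\mathcal{A})$, and every homomorphism $G\to O(A,q)$ comes from a $G$-graded extension of $\mathcal{A}$.
\end{enumerate}
\end{corollary}

\subsection{The strong Stone--von Neumann property}

Our method is that of Gurevich and Hadani \cite{GH}. They do not linearize the Weil representation by computing a cohomology group. Instead, they equip the models of the Heisenberg representation with orientations, and these select intertwiners that compose exactly. The intertwiners are written down in general position and then extended. We carry out both steps two categorical levels higher.

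\subsubsection{Associators in general position}

Call $g\in O(A,b)$ \textit{generic} if $1-g$ is invertible. The component of degree $g$ of the desired extension then has a single simple object $X_g$. If $g$, $h$ and $gh$ are generic, we should have
\[
X_g\otimes X_h=H_{g,h}\otimes X_{gh}
\]
for a vector space $H_{g,h}$. We take $H_{g,h}$ to be the Heisenberg representation of an explicit finite symplectic module $K(g,h)$. Linear algebra gives isomorphisms
\[
K(g,h)\oplus K(gh,k)\simeq K(h,k)\oplus K(g,hk)
\]
which satisfy the pentagon identity. Their canonical intertwiners are the associators.

\subsubsection{The extension problem}

It remains to pass from generic elements to the whole group. If almost all elements are generic, the barycentric subdivision of the $4$-skeleton of the classifying space can be put in general position, and this solves the problem. We reach that situation by an unramified extension of scalars of large odd degree $d$. Such an extension multiplies the anomaly by $d$, so nothing is lost.

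\subsection{Origin of the other ingredients}

The form attached below to a generic element is due to Wall \cite{Wa}. Linearizing a Weil representation by the ratio of determinants on its even and odd parts is a known device; see \cite{CMS}. Canonical Heisenberg representations for groups of odd order were constructed in \cite{KT, Ly}. Ordinary determinants were applied to the pentagon in \cite{ENO}, to bound the order of $O_4$. Complexes of points in general position are familiar from homological stability, and Lemma \ref{trace_lemma} is a standard integral form of the self-dual normal basis theorem \cite{BL}.

\subsection{Structure of the paper}

Section \ref{pre_sec} recalls the Picard $2$-group and the anomaly. Section \ref{assoc_sec} constructs the associators in general position. Section \ref{ext_sec} solves the extension problem and derives the main results. The auxiliary statements are proved in Appendix \ref{proofs_sec}.

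\section{The Picard $2$-group}\label{pre_sec}

\subsection{Azumaya algebras}

An algebra in $\cC$ is an $A$-graded algebra. The tensor product of two of them has the multiplication
\begin{equation}\label{braided_eq}
(x\otimes x')(y\otimes y')=\e(b(|x'|,|y|))\,xy\otimes x'y' .
\end{equation}
Let $\delta_a$ denote the line of degree $a$. For an algebra $W$ there are two tensor functors $\alpha^\pm$ from $\cC$ to $W$-bimodules. Both send $\delta_a$ to the right module $\delta_a\otimes W$. A homogeneous element $x$ acts by left multiplication on $W$, times the scalar $\e(b(|x|,a))$ for $\alpha^+$ and $\e(-b(a,|x|))$ for $\alpha^-$. An indecomposable separable algebra $W$ is \textit{Azumaya} if $\alpha^+$ and $\alpha^-$ are equivalences.

Azumaya algebras, invertible bimodules and bimodule isomorphisms form a categorical $2$-group under the product (\ref{braided_eq}). It is a model for the $2$-group $\Pic(\cC)$ of invertible $\cC$-module categories \cite{ENO, DN}. In the classifying space $B\Pic(\cC)$, edges are algebras and triangles are invertible $(W\otimes W',W'')$-bimodules. Tetrahedra are associativity isomorphisms, and a $4$-simplex is filled when its pentagon commutes.

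\begin{theorem}[{\cite[Sections 5 and 7]{ENO}}]\label{ENO_thm}
\leavevmode
\begin{enumerate}
\item The rule $W\mapsto(\alpha^+)^{-1}\circ\alpha^-$ defines a principal fibration
\[
B\Pic(\cC)\to B\Aut(\cC)
\]
with fiber $K(\C^\times,3)$, over the classifying space of braided autoequivalences. The non-trivial homotopy groups of the base are $\pi_1=O(A,q)$ and $\pi_2=A$.
\item Faithfully graded braided $G$-crossed extensions of $\cC$ correspond to maps $BG\to B\Pic(\cC)$. The induced action on $\cC$ is the projection to $B\Aut(\cC)$.
\end{enumerate}
\end{theorem}

\subsection{The anomaly}

Let $G$ be a finite group with a homomorphism to $O(A,b)$. Pull the above fibration back to $BG$ along the canonical action. We denote its class, which is the obstruction $O_4$, by $o(G,A)\in H^4(G,\C^\times)$, and write this group additively. Let $\cT(G,A)$ be the set of homotopy classes of sections. It is empty if $o(G,A)\neq0$, and is an $H^3(G,\C^\times)$-torsor otherwise.

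Both $o$ and $\cT$ are natural in $G$. The Deligne product
\[
\Pic(\cC)\times\Pic(\cC')\to\Pic(\cC\boxtimes\cC')
\]
is compatible with canonical actions and multiplies scalars. Therefore
\begin{equation}\label{add_eq}
o(G,A\oplus A')=o(G,A)+o(G,A'),
\end{equation}
and there is an associative product $\cT(G,A)\times\cT(G,A')\to\cT(G,A\oplus A')$, equivariant under $H^3(G,\C^\times)$ in each variable. From now on we discard the trivial case $A=0$.

\section{Canonical associators}\label{assoc_sec}

Let $*$ denote the adjoint with respect to $\langle\,,\rangle$, and define $\theta\in\End(A)$ by $b(a,a')=\langle\theta a,a'\rangle$. Then $\theta+\theta^*=1$, and $O(A,b)$ commutes with $\theta$.

In this section $\Gamma$ is a finite group acting on $(A,b)$. We assume that some central element of $\Gamma$ acts by a generic automorphism $\zeta$ of prime order $\ell$. The main example is $\theta=\frac12$, $\zeta=-1$, with $|A|$ odd. The ring $\Lambda=\Z[\theta,\zeta]\subset\End(A)$ is commutative, is stable under $*$, and commutes with $\Gamma$.

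\subsection{Seifert modules}

\begin{definition}
A \underline{Seifert module} is a finite $\Lambda$-module $U$, together with a $\Lambda$-linear map $\partial:U\to A$ and a perfect pairing $\chi:U\times U\to\Q/\Z$, such that
\[
\chi(u,u)=q(\partial u),\qquad \chi(\lambda u,v)=\chi(u,\lambda^*v)\quad(\lambda\in\Lambda).
\]
It is \underline{symplectic} if $\partial=0$.
\end{definition}

Polarization gives
\begin{equation}\label{polar_eq}
\chi(u,v)+\chi(v,u)=\langle\partial u,\partial v\rangle .
\end{equation}
The product $U\star U'$ is the direct sum, with the map $\partial+\partial'$ and the pairing
\[
(u+u',v+v')\mapsto\chi(u,v)+\chi'(u',v')+\langle\partial'u',\partial v\rangle .
\]
This is again a Seifert module, and $\star$ is associative. If $K$ is symplectic, then $U\star K$ and $K\star U$ are both the orthogonal sum, written $U\oplus K$.

Define $s:A\to U$ by $\chi(sa,v)=\langle a,\partial v\rangle$. The \textit{monodromy} of $U$ is $m(U)=1-\partial s$. A generic $g\in\Gamma$ gives the Seifert module
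\[
U_g=A,\qquad\partial=\mathrm{id},\qquad\chi_g(u,v)=\langle(1-g)^{-1}u,v\rangle .
\]
Indeed, for $u=a-ga$, both $\chi_g(u,u)$ and $q(u)$ equal $2q(a)-\langle a,ga\rangle$. Here $s=1-g$, so the monodromy is $g$.

\begin{lemma}\label{split_lemma}
\leavevmode
\begin{enumerate}
\item $m(U\star U')=m(U)\,m(U')$.
\item If the monodromy of $U$ is a generic $g\in\Gamma$, then $K=\ker\partial$ is symplectic and $U=U_g\oplus K$ canonically.
\item If $K,K'$ are symplectic, every isomorphism $U_g\oplus K\to U_g\oplus K'$ has the form $\mathrm{id}\oplus f$.
\end{enumerate}
\end{lemma}

The proof is in \S\ref{split_pf}.

\subsection{Weyl algebras}

Let $W(U)$ be the algebra with basis $w_u$, $u\in U$, where $w_u$ has degree $\partial u$ and
\[
w_uw_v=\e(\chi(\theta u,v))\,w_{u+v}.
\]
Since $\langle\theta\partial'u',\partial v\rangle=b(\partial'u',\partial v)$, comparison with (\ref{braided_eq}) shows that
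\begin{equation}\label{monoidal_eq}
W(U\star U')=W(U)\otimes W(U').
\end{equation}
By (\ref{polar_eq}), we have $\chi(\theta v,u)=b(\partial v,\partial u)-\chi(\theta^*u,v)$. Hence
\begin{equation}\label{comm_eq}
w_uw_v=\e\big(\chi(u,v)-b(\partial v,\partial u)\big)\,w_vw_u .
\end{equation}

\begin{proposition}\label{Azumaya_prop}
For generic $g$, the algebra $W_g=W(U_g)$ is Azumaya, and its class in $O(A,q)$ is $g$.
\end{proposition}

The proof is in \S\ref{Azumaya_pf}.

\subsection{The strong Stone--von Neumann property}

Let $K$ be a symplectic module which is isomorphic to $A$ as a $\Lambda$-module. The twisted group algebra $W(K)$ lies in degree zero, and has trivial center by (\ref{comm_eq}). So it is a matrix algebra of size $D=|A|^{1/2}$; this is the usual Stone--von Neumann theorem. The element $\zeta$ acts on it by $w_k\mapsto w_{\zeta k}$.

\begin{lemma}\label{model_lemma}
There are a $D$-dimensional space $H$, an operator $\pi$ on $H$ and a sign $\varepsilon$, depending only on $D$ and $\ell$, with the following properties. First, $\pi^\ell=1$ and $\Tr\pi^j=\varepsilon$ for $0<j<\ell$, where $\varepsilon=1$ if $\ell=2$. Second, every $K$ as above admits an isomorphism $W(K)\simeq\End(H)$ carrying $\zeta$ to conjugation by $\pi$.
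\end{lemma}

The proof is in \S\ref{model_pf}.

\begin{definition}
An isomorphism as in Lemma \ref{model_lemma} is a \underline{framed model} of $K$.
\end{definition}

Framings play the role of the orientations in \cite{GH}. Let $T$ be an invertible operator on $H^{\otimes r}$ commuting with $\pi^{\otimes r}$, and let $T_j$ be its restriction to the eigenspace of eigenvalue $\e(j/\ell)$. Put
\[
\Ber(T)=(\det T_0/\det T_1)^{\varepsilon^r}.
\]
This is multiplicative in $T$. For $\ell=2$ it is the usual Berezinian.

\begin{proposition}[Strong Stone--von Neumann property]\label{SvN_prop}
\leavevmode
\begin{enumerate}
\item $\Ber(c\cdot\mathrm{id})=c$ for $c\in\C^\times$, and $\Ber(T\otimes\mathrm{id}_H)=\Ber(T)$.
\item Let $K_1,\dots,K_r,K_1',\dots,K_r'$ be equipped with framed models. For every isomorphism $f:\bigoplus K_i\to\bigoplus K_i'$ there is a unique $T(f)\in GL(H^{\otimes r})$, commuting with $\pi^{\otimes r}$, such that
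\[
T(f)\,w_k\,T(f)^{-1}=w_{f(k)},\qquad\Ber T(f)=1 .
\]
\item $T(f'f)=T(f')T(f)$ and $T(f\oplus f')=T(f)\otimes T(f')$.
\end{enumerate}
\end{proposition}

The proof is in \S\ref{SvN_pf}. The case $r=1$, $f=\mathrm{id}$ gives a transitive system of identifications between the framed models of one module $K$. By (3), all operators $T(f)$ respect these identifications. So the constructions below do not depend on the choice of models.

\subsection{The pentagon identity}

A sequence $(g_1,\dots,g_r)$ in $\Gamma$ is \textit{generic} if all products $g_ig_{i+1}\cdots g_j$, $i\le j$, are generic. For a generic pair, Lemma \ref{split_lemma} gives
\begin{equation}\label{fusion_eq}
U_g\star U_h=U_{gh}\oplus K(g,h),\qquad K(g,h)=\{(u,-u):u\in A\}.
\end{equation}
Choose a framed model of $K(g,h)$. By (\ref{monoidal_eq}) we get $W_g\otimes W_h=W_{gh}\otimes\End(H)$. Therefore
\[
E_{g,h}=W_{gh}\otimes H
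\]
is an invertible $(W_g\otimes W_h,W_{gh})$-bimodule.

For a generic triple, applying (\ref{fusion_eq}) twice decomposes $U_g\star U_h\star U_k$ in two ways. By Lemma \ref{split_lemma}(3), the decompositions differ by an isomorphism
\[
f_{g,h,k}:K(g,h)\oplus K(gh,k)\longrightarrow K(h,k)\oplus K(g,hk).
\]
The two corresponding composites of bimodules are both $W_{ghk}\otimes H^{\otimes2}$, with left actions related by $f_{g,h,k}$. So
\[
F_{g,h,k}=\mathrm{id}\otimes T(f_{g,h,k})
\]
is a bimodule isomorphism between them.

\begin{proposition}\label{pentagon_prop}
There is a sign $\nu$, depending only on $D$ and $\ell$, such that the isomorphisms $\nu F_{g,h,k}$ satisfy the pentagon identity for every generic quadruple. If $\ell=2$ and $D\equiv1 \pmod 4$, then $\nu=1$.
\end{proposition}

The proof is in \S\ref{pentagon_pf}. We refer to $(W_g,E_{g,h},\nu F_{g,h,k})$ as the \textit{canonical system}.

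\section{Extension from general position}\label{ext_sec}

\subsection{Ample actions}

\begin{definition}
An action of a finite group $\Gamma$ on $(A,b)$ is \underline{ample} if some central element acts by a generic automorphism $\zeta$ of prime order, and the proportion of non-generic elements in $\Gamma$ is less than $1/100$.
\end{definition}

\begin{proposition}[Extension]\label{extension_prop}
For an ample action with a given $\zeta$, the canonical system determines an element $\sigma(\Gamma,A)\in\cT(\Gamma,A)$. In particular, $o(\Gamma,A)=0$. Moreover:
\begin{enumerate}
\item If $u:\Gamma'\to\Gamma$ is a homomorphism and both actions are ample with the same $\zeta$, then $u^*\sigma(\Gamma,A)=\sigma(\Gamma',A)$.
\item Let $\Gamma$ act on $A$ and $A'$, whose orders are odd fourth powers. If the action on $A\oplus A'$ is ample with $\zeta=-1$, then
\[
\sigma(\Gamma,A\oplus A')=\sigma(\Gamma,A)\cdot\sigma(\Gamma,A').
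\]
\end{enumerate}
\end{proposition}

The proof is in \S\ref{extension_pf}.

\subsection{Unramified extension of scalars}

Let $A$ be a $p$-group, and let $d$ be odd and prime to $p$. Denote by $R_d$ the ring of integers in the unramified extension of $\Q_p$ of degree $d$. We equip $A\otimes_{\Z_p}R_d$ with the form
\[
b(a\otimes x,a'\otimes y)=\Tr(xy)\,b(a,a').
\]

\begin{lemma}\label{trace_lemma}
The trace form of $R_d$ has an orthonormal $\Z_p$-basis. Hence there is an $O(A,b)$-equivariant isometry $A\otimes R_d\simeq A^{\oplus d}$.
\end{lemma}

The proof is in \S\ref{trace_pf}.

For $p$ odd and $b$ symmetric, let $\Gamma_d(A)$ be the group of $R_d$-linear automorphisms of $A\otimes R_d$ which preserve the $R_d$-bilinear extension of $b$, and have determinant one over $\F_{p^d}$ on each $V_{p,k}(A)\otimes\F_{p^d}$. It contains $SO(A)$.

\begin{proposition}\label{ample_prop}
\leavevmode
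\begin{enumerate}
\item Let $p$ be odd, $b$ symmetric, and all $\dim V_{p,k}(A)$ even. Then $-1\in\Gamma_d(A)$, and the proportion of non-generic elements in $\Gamma_d(A)$ tends to zero as $d\to\infty$.
\item Let $p=2$, let $G$ act on $(A,b)$, and let $2^d-1>100|G|$. Then $A\otimes R_d$ is an orthogonal sum of $G$-submodules, on each of which the action extends to an ample action of a group $G\times S$.
\end{enumerate}
\end{proposition}

The proof is in \S\ref{ample_pf}.

\subsection{Proof of Theorem \ref{main_thm}}

Let a finite group $G$ act on $(A,b)$. By (\ref{add_eq}) we may assume that $A$ is a $p$-group. Below, $d>|G|$ is a sufficiently large prime, so that multiplication by $d$ is invertible on $H^4(G,\C^\times)$.

Let $p=2$. Propositions \ref{ample_prop}(2) and \ref{extension_prop} give $o(G,A\otimes R_d)=0$. By Lemma \ref{trace_lemma} this class is $d\cdot o(G,A)$. Hence $o(G,A)=0$.

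Let $p$ be odd. The identity functor with the $G$-invariant tensor structure $\e(\frac12b)$ is a $G$-equivariant braided equivalence between $\cC(A,b)$ and $\cC(A,\frac12\langle\,,\rangle)$. So we may assume that $b$ is symmetric.

For each $k$ with $V_{p,k}(A)\neq0$, add to $A$ a summand $\Z/p^k$ with the form $xy/p^k$, on which $g$ acts by $\det(g|V_{p,k}(A))=\pm1$. These summands have no anomaly, because $H^4(\Z/2,\C^\times)=0$. So we may assume that $G$ maps to $SO(A)$. Put
\begin{equation}\label{M_eq}
M=A\oplus A_0^{\oplus3},
\end{equation}
where $A_0$ is $A$ with the trivial action. The action of $G$ on $M\otimes R_d$ factors through $\Gamma_d(M)$, whose action is ample by Proposition \ref{ample_prop}(1). Therefore
\[
d\cdot o(G,A)=d\cdot o(G,M)=o(G,M\otimes R_d)=0 ,
\]
and $o(G,A)=0$. \qed

\subsection{Proof of Theorem \ref{canonical_thm}}

All forms in this proof are symmetric.

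\textbf{Step 1.} An isometry $c$ of $A$ commuting with $G$ acts trivially on $\cT(G,A)$. Indeed, Theorem \ref{main_thm} provides a section over $G\times\langle c\rangle$. Its restriction to $G$ is fixed by $c$, and $c$ commutes with the transitive action of $H^3(G,\C^\times)$. Consequently, the sets $\cT$ of isometric $G$-modules are identified without ambiguity.

\textbf{Step 2.} Let $A$ be a $p$-group, let $G$ map to $SO(A)$, and define $M$ by (\ref{M_eq}). The set $\cT(G,A_0^{\oplus3})$ has a base point, pulled back from the trivial group. Multiplication by it identifies $\cT(G,A)$ with $\cT(G,M)$.

For large odd $d$ prime to $p$, let $\tau_d\in\cT(G,M^{\oplus d})$ be the pull-back of $\sigma(\Gamma_d(M),M\otimes R_d)$, taken with $\zeta=-1$. If $d>|G|$ is prime, the power map $\cT(G,M)\to\cT(G,M^{\oplus d})$ is bijective. Define $\tau(G,A)$ by
\[
\tau(G,A)^d=\tau_d .
\]

This does not depend on the large prime $d$. If $d'$ is another one, then $R_{dd'}=R_d\otimes R_{d'}$ and $\Gamma_d(M)\subset\Gamma_{dd'}(M)$. As a $\Gamma_d(M)$-module, $M\otimes R_{dd'}$ is isometric to $(M\otimes R_d)^{\oplus d'}$. Since $|M|$ is a fourth power, both parts of Proposition \ref{extension_prop} apply, and give $\tau_{dd'}=\tau_d^{\,d'}$. By symmetry, $\tau_{dd'}=\tau_{d'}^{\,d}$. So the two candidates for $\tau(G,A)$ have the same $dd'$-th power, and they coincide.

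\textbf{Step 3.} By construction, $\tau(G,A)$ is natural in $G$ and under isometries. Let $A'$ be a second $p$-group, with $G\to SO(A')$ and associated module $M'$. For large $d$, the action of $\Gamma_d(M)\times\Gamma_d(M')$ on $(M\oplus M')\otimes R_d$ is ample. Apply Proposition \ref{extension_prop}(2) to this group, and Proposition \ref{extension_prop}(1) to its two projections and to its inclusion in $\Gamma_d(M\oplus M')$. Pulling back to $G$ and taking $d$-th roots, we get
\[
\tau(G,A\oplus A')=\tau(G,A)\cdot\tau(G,A').
\]
For arbitrary $A$ of odd order, define $\tau(G,A)$ as the product over the primary components. The extension $\cD(A)$ corresponding to $\tau(SO(A),A)$ has the required properties. \qed

\subsection{Proof of Corollary \ref{homotopy_cor}}

Put $O=O(A,q)$. The canonical action is a section of $B\Aut(\cC)\to BO$, so $B\Aut(\cC)=K(A,2)/\!/O$. We have $H^2(O,A^*)=0$, because the central element $-1$ acts by $-1$ on a group of odd order. Also $H^j(K(A,2),\C^\times)=0$ for $j=1,3$.

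By the Serre spectral sequence, a class in $H^4(K(A,2)/\!/O,\C^\times)$ is therefore determined by its restrictions to the section and to the fiber. The Postnikov class of $B\Pic(\cC)$ vanishes on the section by Theorem \ref{main_thm}. On the fiber it is the Postnikov class of the braided $2$-group of invertible objects of $\cC$. This is the quadratic form $\e(q)$, up to a sign convention which does not affect the homotopy fiber. The class $\e(b(\iota\cup\iota))$ has the same two restrictions, which proves (1).

Part (2) follows from the monoidal equivalence between $\mathcal{A}$-bimodule categories and module categories over the center of $\mathcal{A}$ \cite{Gr}, together with the classification of $G$-graded extensions by maps $BG\to B\BrPic(\mathcal{A})$ \cite{ENO}. \qed

\appendix

\section{Proofs of statements}\label{proofs_sec}

\subsection{Proof of Lemma \ref{split_lemma}}\label{split_pf}

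Let $g=m(U)$ and $g'=m(U')$. In $U\star U'$, the pairing of $sg'a+s'a$ with $v+v'$ is
\[
\langle g'a,\partial v\rangle+\langle a,\partial'v'\rangle+\langle(1-g')a,\partial v\rangle=\langle a,\partial v+\partial'v'\rangle .
\]
So the monodromy is $1-(1-g)g'-(1-g')=gg'$, which is (1).

For (2), put $i=s(1-g)^{-1}$. This is a $\Lambda$-linear section of $\partial$, and
\[
\chi(iu,v)=\langle(1-g)^{-1}u,\partial v\rangle .
\]
It follows that $\chi(iu,iv)=\chi_g(u,v)$ and $\chi(iA,K)=0$. By (\ref{polar_eq}), also $\chi(K,iA)=0$. Thus $U=U_g\oplus K$, and $\chi$ is perfect on $K$.

An isomorphism as in (3) preserves $\ker\partial$, hence also its orthogonal complement $U_g$. It is the identity there, since it commutes with $\partial$. \qed

\subsection{Proof of Proposition \ref{Azumaya_prop}}\label{Azumaya_pf}

The algebra $W_g$ is a twisted group algebra of $A$ with its natural grading, so it is indecomposable and separable. A morphism of right modules $\delta_a\otimes W_g\to\delta_{a'}\otimes W_g$ is a multiple of left multiplication by $w_u$, where $u=a-a'$. By (\ref{comm_eq}), this multiplication is a bimodule map exactly when, for all $v\in A$,
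\[
\chi_g(u,v)-b(v,u)=
\begin{cases}
-b(v,u) & \text{for } \alpha^+(\delta_a)\to\alpha^+(\delta_{a'}),\\
b(u,v) & \text{for } \alpha^-(\delta_a)\to\alpha^-(\delta_{a'}),\\
b(v,a')+b(a,v) & \text{for } \alpha^-(\delta_a)\to\alpha^+(\delta_{a'}).
\end{cases}
\]
The first condition says $\chi_g(u,\cdot)=0$. By (\ref{polar_eq}), the second says $\chi_g(\cdot,u)=0$. Both mean $u=0$, so $\alpha^+$ and $\alpha^-$ are fully faithful. The category of bimodules has the same Frobenius--Perron dimension as $\cC$, so they are equivalences.

The third condition says $\chi_g(u,v)=\langle a,v\rangle$, that is, $u=(1-g)a$. Hence $\alpha^-(\delta_a)\simeq\alpha^+(\delta_{ga})$. \qed

\subsection{Proof of Lemma \ref{model_lemma}}\label{model_pf}

Identify $W(K)$ with $\End(\C^D)$. Then $\zeta$ is conjugation by an operator $\pi$, which we scale so that $\pi^\ell=1$. For $0<j<\ell$, the automorphism $\zeta^j$ permutes the basis $\{w_k\}$ and fixes only $w_0$. Taking its trace gives $|\Tr\pi^j|^2=1$.

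The numbers $\Tr\pi^j$ are the Galois conjugates of the algebraic integer $\Tr\pi\in\Q(\e(1/\ell))$. By Kronecker's theorem, $\Tr\pi$ is a root of unity, hence is $\pm1$ times an $\ell$-th root of unity. After rescaling $\pi$, we have $\Tr\pi^j=\varepsilon=\pm1$ for all such $j$.

If $\ell=2$, we can arrange $\varepsilon=1$. If $\ell$ is odd, $\varepsilon$ is determined by $\varepsilon\equiv D \pmod\ell$. So the character of this representation of $\Z/\ell$ depends only on $D$ and $\ell$. \qed

\subsection{Proof of Proposition \ref{SvN_prop}}\label{SvN_pf}

The non-trivial powers of $\pi^{\otimes r}$ have trace $\varepsilon^r$. Hence its eigenvalues other than $1$ have a common multiplicity $n_r$, and $1$ has multiplicity $n_r+\varepsilon^r$. This gives $\Ber(c\cdot\mathrm{id})=c$. It also gives
\[
\det(T\otimes\mathrm{id}_H)_j=(\det T)^{n_1}(\det T_j)^{\varepsilon},
\]
and (1) follows. The same holds with the extra factor $H$ in any position, since permutations of the factors commute with $\pi^{\otimes(r+1)}$.

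An operator $T$ with $Tw_kT^{-1}=w_{f(k)}$ exists, and is unique up to a scalar, by the Skolem--Noether theorem. As $f$ commutes with $\zeta$, we have $T\pi^{\otimes r}T^{-1}=c\,\pi^{\otimes r}$ for a scalar $c$. The trace of $\pi^{\otimes r}$ is non-zero, so $c=1$. By (1), exactly one multiple of $T$ satisfies $\Ber=1$. This proves (2).

Part (3) follows from (1) and the uniqueness in (2). \qed

\subsection{Proof of Proposition \ref{pentagon_prop}}\label{pentagon_pf}

Let $(g_1,\dots,g_4)$ be generic. Put $g=g_1g_2g_3g_4$ and $U=U_{g_1}\star\dots\star U_{g_4}$.

\textbf{Step 1.} We first establish the pentagon for symplectic modules. A bracketing $t$ of the product prescribes three applications of (\ref{fusion_eq}). Symplectic summands are central for $\star$, and applications at disjoint places commute. So $t$ determines an isomorphism
\[
U\simeq U_g\oplus K_t ,
\]
where $K_t$ is a sum of three modules $K(h,h')$. We order these by a rule depending only on $t$.

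By Lemma \ref{split_lemma}(3), two such isomorphisms differ by a map $f_{t',t}:K_t\to K_{t'}$. By definition, $f_{t'',t'}f_{t',t}=f_{t'',t}$. In particular, the five maps along the pentagon compose to the identity.

Suppose $t'$ arises from $t$ by reassociating three consecutive blocks, with products $h_1,h_2,h_3$. Perform first the multiplications inside the blocks, then the two which change, and then any remaining one. The last stage does not touch the symplectic summands already split off. Hence $f_{t',t}=f_{h_1,h_2,h_3}\oplus\mathrm{id}$, up to the order of the summands.

\textbf{Step 2.} We pass to bimodules. Each bimodule occurring in the pentagon is a free right module $W(U')\otimes H^{\otimes j}$ over a Weyl algebra, with $H$ in degree zero. The composite for $t$ is $W_g\otimes H^{\otimes3}$, with the left action given by $W(U)=W_g\otimes W(K_t)$.

A map between such modules is determined by its values on the generators $1\otimes H^{\otimes j}$. These have degree zero, so the braiding acts on them by the ordinary flip. Hence the structural isomorphisms for composing and tensoring bimodules, including the interchange of two disjoint multiplications, only permute the factors $H$.

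Consequently, the composite around the pentagon is $\mathrm{id}\otimes P$, where $P$ is a product of five operators $T(f_{h_1,h_2,h_3})^{\pm1}\otimes\mathrm{id}_H$ and of permutations of the three factors. The permutations depend only on the shape of the pentagon, and not on the $g_i$.

\textbf{Step 3.} By Step 1, $P$ commutes with $W(K_t)=\End(H^{\otimes3})$. So $P=\nu\cdot\mathrm{id}$ for a scalar $\nu$. By Proposition \ref{SvN_prop}, we have $\nu=\Ber P$, and each of the five operators contributes $1$. A transposition is an involution, so it contributes $\pm1$. Thus $\nu$ is a sign which is independent of the $g_i$. Replacing every $F$ by $\nu F$ turns the composite into $\nu^6=1$.

If $\ell=2$, the Berezinian of an involution equals its determinant. For a transposition on $H^{\otimes3}$ this is $(-1)^{D^2(D-1)/2}$, which is $1$ when $D\equiv1\pmod4$. \qed

\subsection{Proof of Proposition \ref{extension_prop}}\label{extension_pf}

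Realize $E\Gamma$ as the $\Delta$-complex whose $r$-simplices are the elements of $\Gamma^{r+1}$, and let $Z$ be its $4$-skeleton. The $r$-simplices of $B\Gamma=\Gamma\backslash E\Gamma$ are the sequences of length $r$. The generic sequences of length at most four form a subcomplex $Y\subset B\Gamma$.

Let $\mathfrak{P}\to B\Gamma$ be the pull-back of $B\Pic(\cC)\to BO(A,q)$. Its fibers have no homotopy above degree three. By Propositions \ref{Azumaya_prop} and \ref{pentagon_prop}, the canonical system defines a section of $\mathfrak{P}$ over $Y$.

\textbf{Step 1.} Call an equivariant map $\lambda$ from the set of simplices of $Z$ to $\Gamma$ a \textit{labeling} if $\lambda(x')^{-1}\lambda(x)$ is generic whenever $x'$ is a proper face of $x$.

Labelings exist, by induction on the dimension. The action on simplices is free, so we need to choose $\lambda(x)$ for one $x$ in each orbit. This simplex has at most $30$ proper faces, and each of them excludes fewer than $|\Gamma|/100$ values.

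\textbf{Step 2.} A simplex of the barycentric subdivision of $Z$ is a flag of faces $x_0<\dots<x_r$. Sending it to $(\lambda(x_0),\dots,\lambda(x_r))$ defines an equivariant map $Z\to E\Gamma$. The induced map $\varphi_\lambda:\Gamma\backslash Z\to B\Gamma$ takes values in $Y$.

The space of equivariant maps $Z\to E\Gamma$ is contractible, so $\varphi_\lambda$ is canonically homotopic to the inclusion. Pulling back the canonical system therefore gives a section of $\mathfrak{P}$ over the $4$-skeleton of $B\Gamma$. By obstruction theory it extends to $B\Gamma$, and the homotopy class of the extension is determined by its restriction to the $3$-skeleton.

\textbf{Step 3.} A central element of $\Gamma$ acts trivially on $H^*(\Gamma,A)$, while $1-\zeta$ is invertible. Hence $H^*(\Gamma,A)=0$. So the space of lifts of $B\Gamma\to BO(A,q)$ to $B\Aut(\cC)$ is contractible, and it contains the canonical action. Homotopy classes of sections of $\mathfrak{P}$ are thus the same as elements of $\cT(\Gamma,A)$. We let $\sigma(\Gamma,A)$ be the class obtained in Step 2.

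\textbf{Step 4.} We show that this class does not depend on the labeling. Given $\lambda$ and $\lambda'$, construct a labeling $\mu$ such that $\lambda(x')^{-1}\mu(x)$ and $\lambda'(x')^{-1}\mu(x)$ are generic for all faces $x'\le x$. This is possible as in Step 1, since there are now at most $30+31+31<100$ conditions. The simplices
\[
(\lambda(x_0),\dots,\lambda(x_i),\mu(x_i),\dots,\mu(x_r))
\]
triangulate a homotopy from $\varphi_\lambda$ to $\varphi_\mu$. Over the $3$-skeleton it stays inside $Y$. The same holds for $\lambda'$, so the three sections are homotopic.

\textbf{Step 5.} Step 4 applies equally to $u$-equivariant labelings, with values in $\Gamma$, of the $4$-skeleton of $E\Gamma'$. One such labeling is pulled back from $E\Gamma$. Another is the image under $u$ of a labeling for $\Gamma'$. They compute the two sides of (1), because the canonical system depends only on $\zeta$ and on the automorphisms of $A$ involved.

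For (2), an element is generic on $A\oplus A'$ exactly when it is generic on both summands. So one labeling serves all three actions. The Seifert modules for $A\oplus A'$ are direct sums, their Weyl algebras are Deligne products, and $(H\otimes H',\pi\otimes\pi')$ provides framed models. The computation in \S\ref{SvN_pf} gives $\Ber(T\otimes T')=\Ber(T)\Ber(T')$. All three signs $\nu$ equal $1$, since $D$ and $D'$ are odd squares. Hence the canonical system of $A\oplus A'$ is the Deligne product of those of $A$ and $A'$. \qed

\subsection{Proof of Lemma \ref{trace_lemma}}\label{trace_pf}

Let $C$ be the Galois group. The ring $R_d$ is free of rank one over $\Z_p[C]$; let $x$ be a generator. Since the trace form is unimodular,
\[
h=\sum_{c\in C}\Tr(x\cdot cx)\,c
\]
is a unit of $\Z_p[C]$. It is fixed by the involution $c\mapsto\bar c=c^{-1}$. Replacing $x$ by $yx$ replaces $h$ by $y\bar yh$.

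As $p\nmid d$, we have $\Z_p[C]=\Z_p\times B$, with $B$ \'etale over $\Z_p$. As $d$ is odd, no non-trivial character of $C$ is its own inverse. So $B$ is \'etale of degree two over its fixed ring, and every fixed unit of $B$ is a norm. The component of $h$ in $\Z_p$ is $\Tr(x)^2$. We can therefore arrange $h=1$, and then the conjugates of $x$ form an orthonormal basis. \qed

\subsection{Proof of Proposition \ref{ample_prop}}\label{ample_pf}

\subsubsection{The case of odd $p$}

Choose an orthogonal decomposition $A=\bigoplus A_k$, with $A_k$ free over $\Z/p^k$. Then $V_{p,k}(A)=A_k/pA_k$, and $p^kb$ induces on it a non-degenerate symmetric form, which is independent of the decomposition. Put $V_k=V_{p,k}(A)\otimes\F_{p^d}$.

The kernel of $\End_{R_d}(A\otimes R_d)\to\prod\End(V_k)$ is the Jacobson radical. So an element of $\Gamma_d(A)$ is generic if and only if $\det(1-g)\neq0$ on every $V_k$. The map $\Gamma_d(A)\to\prod SO(V_k)$ is onto, because reflections generate $O(V_k)$ and lift to reflections of $A_k\otimes R_d$.

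The dimensions are even, so $-1\in\Gamma_d(A)$. The function $\det(1-g)$ is non-zero at $-1$. It therefore cuts out a proper closed subvariety of each of the geometrically connected groups $SO(V_{p,k}(A))$ over $\F_p$. By the Lang--Weil estimate, the proportion of $\F_{p^d}$-points on this subvariety is $O(p^{-d})$. This proves (1).

\subsubsection{The case $p=2$}

The finite commutative ring generated by $R_d$ and $\theta$ in $\End(A\otimes R_d)$ commutes with $G$. It is stable under $*$, which fixes $R_d$. Its primitive $*$-invariant idempotents split $A\otimes R_d$ into $G$-submodules, orthogonal for $b$. Let $N$ be one of them, and $B$ the corresponding factor of the ring. Put
\[
S=\{t\in B^\times:\ t\text{ has odd order and }tt^*=1\}.
\]
This group preserves $b$. There are two possibilities for $B$.

If $B$ is local, with residue field $\kappa\supset\F_{2^d}$, then $*$ is non-trivial on $\kappa$, because $\theta+\theta^*=1$ and the characteristic is two. Units of odd order map bijectively to $\kappa^\times$. So $S$ is cyclic of order $|\kappa|^{1/2}+1>2^d$.

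Otherwise $B$ is a product of two local rings exchanged by $*$, with residue field $\kappa\supset\F_{2^d}$. Then $S\simeq\kappa^\times$.

In both cases $S$ is cyclic of order at least $2^d-1$, and $1-t$ is a unit for every $t\neq1$ in $S$. Any element of $S$ of prime order can serve as $\zeta$. If $(g,t)\in G\times S$ fixes a non-zero vector of $N$, then so does its $|G|$-th power, and hence $t^{|G|}=1$. So the proportion of non-generic elements is at most $|G|/(2^d-1)<1/100$. This proves (2). \qed

\end{document}
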